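\documentclass[11pt,letterpaper]{article}
\usepackage[textwidth=160mm,textheight=220mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\io}{\int_{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cL}{\mathcal L}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{\bfseries A short proof of global boundedness in a chemo-repulsion system
with sensitivities of double-exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3\baselineskip}
\begin{quote}
\small
\textbf{Abstract.} Li, Liu and Mei recently showed that classical solutions of a
planar, fully parabolic chemo-repulsion system with logistic source are global and
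bounded for a class of nonmonotone sensitivities of up to double-exponential growth.
We give a shorter proof of their full theorem, treating its two hypotheses together.
After one energy estimate and one entropy estimate, we bound the signal pointwise by
testing the cell equation with the logarithm of a rescaled parabolic distance. The
rescaling removes the size of the sensitivity from the estimate. This step replaces
the higher exponential energies, the double-exponential energy and the time-dependent
shift of the original proof.

\textbf{Keywords.} Chemo-repulsion, boundedness, signal-dependent sensitivity,
logarithmic test function, heat kernel

\textbf{AMS (2020) Subject Classification.} 35K51, 35A01, 35B45, 92C17
\end{quote}

\tableofcontents

\section{Introduction and main result}
\subsection{Model and motivation}
Let $\Omega\subset\mathbb R^2$ be a smoothly bounded domain and let $a,b>0$. We consider
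\begin{equation}\label{model}
\begin{cases}
u_t=\Delta u+\nabla\cdot(u\chi(v)\nabla v)+au-bu^2,&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&x\in\Omega,
\end{cases}
\end{equation}
with $\chi\ge0$. The system describes cells of density $u$ that grow logistically,
secrete a signal of concentration $v$ and move away from it.

The logistic term bounds $\nabla v$ in $L^4$ of space and time, and this is enough to
bound $u$ as soon as $\chi(v)$ is bounded. For unbounded $\chi$, the whole problem is
therefore to bound $v$ from above. The elementary estimates just miss this, because
they place $v$ only in $H^1(\Omega)$.

Li, Liu and Mei \cite{LLM} solved the problem for a class of sensitivities of up to
double-exponential growth. They estimate $\chi(v)\nabla v$ in $L^4$ of space and time by
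means of energies whose weights dominate a power of $\chi$, and they obtain the bound for
$v$ only at the end. For the largest weights, their energy inequality is closed by
shifting the argument of the weight by a function of time. Our purpose is to show that
$v$ can be bounded directly, with none of these large weights.

\subsection{Research background}
\emph{Models with linear diffusion.}
For constant attractive sensitivity and no source, planar solutions of small mass are
bounded \cite{NSY}, while those of large mass can be unbounded \cite{HW}. For constant
repulsive sensitivity, Cie\'slak, Lauren\c cot and Morales-Rodrigo \cite{CLM} excluded
blow-up in the plane by means of the entropy
$\io u\log u+\frac{\chi}{2}\io|\nabla v|^2$. Jiang \cite{Jiang} used a weighted version of
it for logarithmic sensitivity. With a logistic source, planar boundedness is due to Osaki,
Tsujikawa, Yagi and Mimura \cite{OTYM} for constant $\chi$, and Winkler \cite{WOrlicz}
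covered the case of bounded $\chi$ and $\chi'$. Repulsive sensitivities of polynomial growth
were treated by Li and Liu with the energies $\io uv^{2p}+\io|\nabla v^{p+1}|^2$; see the
account in \cite[Section 1.1]{LLM}. For the class considered here, the proof in
\cite{LLM} is the only earlier one we know of.

\emph{Models with signal-dependent diffusion.}
When the motion of the cells is described by $\Delta(\gamma(v)u)$, Fujie and Jiang
\cite{FJ} bound the signal first, by comparing it with $(I-\Delta)^{-1}u$. As noted in
\cite{LLM}, system \eqref{model} does not have the structure needed for that comparison.
We keep their order of argument, but reach the pointwise bound by another route.

\subsection{Main result and proof strategy}
Our standing assumptions are
\begin{equation}\label{data}
0\le u_0\in C^0(\overline\Omega),\qquad 0\le v_0\in W^{1,\infty}(\Omega),\qquad
0\le\chi\in C^2([0,\infty)).
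\end{equation}
The result to be proved is \cite[Theorem 1.1]{LLM}.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^2$ be a smoothly bounded domain, let $a,b>0$, and let
\eqref{data} hold. Assume that
\begin{equation}\label{hyp1}
\chi(s)\le Ce^{bs}\qquad(s\ge0)
\end{equation}
for some $C>0$, or that
\begin{equation}\label{hyp2}
|\chi'(s)|\le Le^{\frac{bs}{2}}(1+\chi(s))\qquad(s\ge0)
\end{equation}
for some $L>0$. Then \eqref{model} possesses exactly one global nonnegative classical
solution, and this solution satisfies
\[
\sup_{t\ge0}\left(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}\right)<\infty.
\]
\end{theorem}

\begin{remark}\label{sum}
We shall use only that $\chi=\chi_1+\chi_2$ with nonnegative $C^2$ functions $\chi_1$ and
$\chi_2$ satisfying \eqref{hyp1} and \eqref{hyp2}, respectively. In Theorem \ref{main} one of
the summands is zero. The proof thus also covers, for example,
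$\chi(s)=1+\sin(\exp\{e^{bs}\})+\exp\{e^{bs/2}\}$, which satisfies neither hypothesis.
\end{remark}

\textbf{Difficulties and proof strategy.}
We start from two functionals taken from \cite[Section 3]{LLM}. The first is
$\io ue^{bv}+b\io e^{bv}|\nabla v|^2$, which yields a bound for
$\io\exp\{\alpha e^{bv}\}$ with some $\alpha>0$. The second is a weighted form of the
entropy of \cite{CLM}, which bounds $u$ in $L\log L$. We derive both estimates from a single
inequality for the signal equation, Lemma \ref{lem-signal}. This makes the weighted
interpolation lemma of \cite{LLM} and the distinction between the two cases unnecessary.

The new step comes next. Suppose that $v$ attains its maximum $M$ over a finite time interval
at $(x_0,t_0)$. On this interval $\chi(v)^2\le\Lambda$, where $\log\Lambda$ is of order
$e^{bM/2}$. For $J=\nabla u+u\chi(v)\nabla v$, our estimates bound $\iint|J|^2/u$ only by a
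multiple of the large number $\Lambda$. However, the function
\[
\varphi(x,t)=\mathrm{const}-\log\bigl(|x-x_0|^2+\Lambda(t_0-t)\bigr)
\]
satisfies $|\nabla\varphi|^2\le\frac4\Lambda\varphi_t$, so $\Lambda$ cancels when we test the
cell equation with $\varphi$. Moreover, a fixed multiple of $\varphi_t$ dominates the heat
kernel. It follows that the signal produced during a period of length comparable to
$1/\Lambda$ before $t_0$ contributes at most a constant to $M$. The older signal has been
smoothed by the heat flow for this length of time, and Jensen's inequality gives
\[
e^{bM}\lesssim1+\log\Lambda\lesssim e^{\frac{bM}{2}}.
\]
Hence $M$ is bounded.

Cutting at a scale that depends on the solution, at a logarithmic cost, is an idea familiar
from Brezis and Gallouet \cite{BG}. A splitting of the signal into an old and a recent part is
also used by Ahn and Hwang \cite{AH}, for attractive sensitivities that decay at infinity and on
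a time scale determined by the maximum of the density. The only tool we need beyond the standard
ones used in \cite{LLM} is the classical Gaussian bound for the Neumann heat kernel.

Section \ref{sec-pre} gathers standard facts and elementary estimates. The energy and the
entropy are treated in Section \ref{sec-exp}, and the signal is bounded in Section \ref{sec-log}.
Section \ref{sec-end} deduces Theorem \ref{main} by a routine argument.

\section{Preliminaries}\label{sec-pre}
The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$. Positive constants $K_i$ keep their values
throughout, whereas constants $c_i$ are local to a proof. They may depend on the data of the
problem, but never on time.

Local solvability is a special case of \cite[Lemma 3.1]{BBTW}.

\begin{lemma}\label{lem-local}
Under \eqref{data}, there is $\Tm\in(0,\infty]$ such that \eqref{model} has a unique nonnegative
classical solution with
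$u,v\in C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm))$.
If $\Tm<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}$ is unbounded on $(0,\Tm)$.
\end{lemma}

The other results that we quote are listed in the next lemma.

\begin{lemma}\label{lem-tools}
There is $K_1=K_1(\Omega)$ for which the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] If $\psi\in H^1(\Omega)$, and $p\in H^2(\Omega)$ satisfies $\partial_\nu p=0$, then
\begin{equation}\label{GN}
\|\psi\|_4^2\le K_1\|\psi\|_2\|\psi\|_{H^1(\Omega)},\qquad
\|\nabla p\|_4^2\le K_1\|\nabla p\|_2\|\Delta p\|_2.
\end{equation}
\item[\textup{(ii)}] For each bounded set $B\subset H^1(\Omega)$ there is $\alpha>0$ such that
\begin{equation}\label{MT}
\sup_{\psi\in B}\io e^{\alpha\psi^2}<\infty.
\end{equation}
\item[\textup{(iii)}] The kernel $G$ of the Neumann heat semigroup $e^{t\Delta}$ satisfies
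$\io G(x,y,t)\,dy=1$ and
\begin{equation}\label{kernel}
0\le G(x,y,t)\le\frac{K_1}{|x-y|^2+t}\qquad(x,y\in\overline\Omega,\ 0<t\le1).
\end{equation}
\item[\textup{(iv)}] Let $t>0$, $f\in W^{1,\infty}(\Omega)$, $g\in L^3(\Omega)$, and let
$V\in C^1(\overline\Omega;\mathbb R^2)$ satisfy $V\cdot\nu=0$ on $\partial\Omega$. Then
$\|\nabla e^{t\Delta}f\|_\infty\le K_1\|f\|_{W^{1,\infty}(\Omega)}$ and
\begin{equation}\label{semigroup}
\|\nabla e^{t\Delta}g\|_\infty\le K_1(1+t^{-\frac56})\|g\|_3,\qquad
\|e^{t\Delta}\nabla\cdot V\|_\infty\le K_1(1+t^{-\frac56})\|V\|_3.
\end{equation}
\end{enumerate}
\end{lemma}

Part (i) is the Gagliardo--Nirenberg inequality together with the elliptic estimate
$\|\nabla p\|_{H^1(\Omega)}\le c\|\Delta p\|_2$, and (ii) is the Moser--Trudinger inequality
\cite{Trudinger,Moser}. Estimate \eqref{kernel} is a weak form of the Gaussian bound
$G\le ct^{-1}e^{-|x-y|^2/(ct)}$ for $t\le1$; see \cite[Theorem 3.2.9]{Davies} or \cite{CKO}.
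For (iv), see \cite[Lemma 1.3]{Wsemi} and \cite[Lemma 2.1]{Cao}.

By (iv) and Duhamel's formula for the second equation,
\begin{equation}\label{gradv}
\|\nabla v(t)\|_\infty\le K_2\Bigl(1+\sup_{0\le s\le t}\|u(s)\|_3\Bigr)\qquad(0\le t<\Tm).
\end{equation}
In particular, every classical solution has a locally bounded signal gradient, so it lies in the
uniqueness class of \cite{BBTW}. If $u_0\equiv0$, then $u$ vanishes, and Theorem \ref{main} follows
from \eqref{gradv} and the maximum principle. We therefore assume $u_0\not\equiv0$, so that $u>0$ in
$\overline\Omega\times(0,\Tm)$ by the strong maximum principle and Hopf's lemma.

Put $\tau=\min\{1,\Tm/2\}$, and let $\cL$ be the set of continuous functions
$f:(0,\Tm)\to[0,\infty)$ such that
\[
\sup_{0\le t<\Tm-\tau}\int_t^{t+\tau}f(s)\,ds<\infty.
\]
We use the uniform Gr\"onwall lemma \cite[Lemma III.1.1]{Temam} in the following form.

\begin{lemma}\label{lem-gron}
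Let $y,g,f\in\cL$, where $y$ is of class $C^1$ and bounded on $(0,\tau]$. If $h\ge0$ is continuous and
$y'+h\le gy+f$ on $(0,\Tm)$, then $y$ is bounded and $h\in\cL$.
\end{lemma}
\begin{proof}
Let $A$ bound the integrals of $y$, $g$ and $f$ over intervals of length $\tau$. Given $t>\tau$, choose
$s\in(t-\tau,t)$ with $y(s)\le A/\tau$. Gr\"onwall's inequality on $(s,t)$ gives
$y(t)\le(A/\tau+A)e^A$. So $y$ is bounded, and integrating the differential inequality yields
$\int_t^{t+\tau}h\le(1+A)\sup y+A$.
\end{proof}

By Lemma \ref{lem-local} and \eqref{gradv}, the functions $u$, $v$ and $\nabla v$ are bounded on
$\Omega\times(0,\tau]$. Every functional to which we apply Lemma \ref{lem-gron} is therefore bounded
on $(0,\tau]$, and we shall not mention this again.

\begin{lemma}\label{lem-basic}
The functions $\io u^2$ and $\io|\nabla v|^4$ belong to $\cL$, and $\io e^{2bv}$ is bounded on $(0,\Tm)$.
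\end{lemma}
\begin{proof}
The mass $m=\io u$ satisfies $m'+b\io u^2=am$, whence $m'+m\le\frac{(a+1)^2}{4b}|\Omega|$. Thus $m$ is
bounded and $\io u^2\in\cL$. Testing the second equation with $v-\Delta v$, we find for
$y=\|v\|_{H^1(\Omega)}^2$ that
\[
y'+y+\io|\Delta v|^2\le2\io u^2.
\]
Splitting $(0,t)$ into intervals of length at most $\tau$ and summing a geometric series shows that
$\int_0^te^{-(t-s)}\|u(s)\|_2^2\,ds$ is bounded. Hence $y$ is bounded and $\io|\Delta v|^2\in\cL$.
The remaining claims follow from \eqref{GN} and \eqref{MT}.
\end{proof}

The next inequality will be used with two different weights.

\begin{lemma}\label{lem-signal}
There is $K_3=K_3(\Omega)$ such that, for every positive $w\in C^1([0,\infty))$ and
$p=\int_0^v\sqrt{w(s)}\,ds$,
\begin{align}\label{signal}
\ddt\io w(v)|\nabla v|^2+\io|\Delta p|^2
\le{}&K_3\|\nabla\log w(v)\|_4^4\io w(v)|\nabla v|^2\notag\\
&+2\io w(v)\nabla u\cdot\nabla v+\io(u-v)w'(v)|\nabla v|^2.
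\end{align}
\end{lemma}
\begin{proof}
We have $\nabla p=\sqrt{w(v)}\,\nabla v$, $\partial_\nu p=0$ and
\[
p_t=\Delta p-\tfrac12\nabla\log w(v)\cdot\nabla p+\sqrt{w(v)}\,(u-v).
\]
Testing with $-2\Delta p$ gives
\[
\ddt\io|\nabla p|^2+2\io|\Delta p|^2
=\io\Delta p\,\nabla\log w(v)\cdot\nabla p+2\io\nabla\bigl(\sqrt{w(v)}\,(u-v)\bigr)\cdot\nabla p.
\]
By H\"older's inequality, \eqref{GN} and Young's inequality, the first term on the right is at most
\[
K_1^{\frac12}\|\Delta p\|_2^{\frac32}\|\nabla\log w(v)\|_4\|\nabla p\|_2^{\frac12}
\le\|\Delta p\|_2^2+K_3\|\nabla\log w(v)\|_4^4\|\nabla p\|_2^2.
\]
The second term equals the second line of \eqref{signal} minus $2\io w(v)|\nabla v|^2$.
\end{proof}

Finally, we record what is needed from the hypotheses on $\chi$. With the notation of
Remark \ref{sum}, set $\rho=1+\chi_2$. Thus one may take $\rho=1$ under \eqref{hyp1} and
$\rho=1+\chi$ under \eqref{hyp2}.

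\begin{lemma}\label{lem-rho}
There is $K_4$ such that, for all $s\ge0$,
\begin{gather}
|\rho'(s)|\le K_4e^{\frac{bs}2}\rho(s),\label{rho1}\\
(\chi(s)-\rho(s))^2+|\rho'(s)|\le K_4e^{bs}(1+\chi(s)),\label{rho2}\\
1\le\rho(s)\le1+\chi(s)\le\exp\{K_4e^{\frac{bs}2}\}.\label{rho3}
\end{gather}
\end{lemma}
\begin{proof}
Inequality \eqref{rho1} is \eqref{hyp2} for $\chi_2$. Since $\rho\le1+\chi$ and
$(\chi-\rho)^2=(\chi_1-1)^2\le(1+C)e^{bs}(1+\chi)$, we obtain \eqref{rho2}. Integration of \eqref{hyp2}
gives $\log\rho(s)\le\log\rho(0)+\frac{2L}{b}e^{bs/2}$, and \eqref{rho3} follows because
$1+\chi\le(1+\chi_1)\rho\le(1+C)e^{bs}\rho$.
\end{proof}

\section{Estimates with one exponential weight}\label{sec-exp}
We set $z=e^{\frac{bv}{2}}$ and
\[
D(t)=\io u\,(1+\chi(v))\,e^{bv}|\nabla v|^2,\qquad F(t)=\io\frac{|\nabla u|^2}{u}.
\]
As observed in \cite{LLM}, signal production and logistic damping cancel exactly in the derivative of
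$\io ue^{bv}$. The resulting estimate uses only the sign of $\chi$.

\begin{lemma}\label{lem-energy}
The functions $\io|\nabla z|^4$ and $D$ belong to $\cL$, and there are $\alpha,K_5>0$ such that
\begin{equation}\label{moment}
\io\exp\{\alpha e^{bv}\}\le K_5\qquad(0<t<\Tm).
\end{equation}
\end{lemma}
\begin{proof}
Using both equations and integrating by parts, we get
\[
\ddt\io ue^{bv}+b\io u\chi(v)e^{bv}|\nabla v|^2
=-2b\io e^{bv}\nabla u\cdot\nabla v-b^2\io ue^{bv}|\nabla v|^2+\io(a-bv)ue^{bv}.
\]
We add $b$ times \eqref{signal} with $w(s)=e^{bs}$, for which $p=\frac2b(z-1)$. The first two terms on
the right cancel, and the terms containing the factor $-v$ are nonpositive. Hence
$E=\io ue^{bv}+b\io e^{bv}|\nabla v|^2$ satisfies
\[
E'+\frac4b\io|\Delta z|^2+b\io u\chi(v)e^{bv}|\nabla v|^2\le\bigl(a+K_3b^4\|\nabla v\|_4^4\bigr)E.
\]
Since $E\le\io u^2+b^2\io|\nabla v|^4+\io e^{2bv}$, both $E$ and its coefficient lie in $\cL$ by
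Lemma \ref{lem-basic}. Lemma \ref{lem-gron} shows that $E$ is bounded and that the two integrals on the
left lie in $\cL$.

As $|\nabla z|^2=\frac{b^2}4e^{bv}|\nabla v|^2$ and $z^2\le e^{2bv}$, the function $z$ is bounded in
$H^1(\Omega)$. Now \eqref{MT} gives \eqref{moment}, and \eqref{GN} gives $\io|\nabla z|^4\in\cL$. The
remaining part of $D$ satisfies $\io ue^{bv}|\nabla v|^2\le\frac2{b^2}\io(u^2+|\nabla z|^4)$, so $D\in\cL$.
\end{proof}

These bounds control every error term in the entropy inequality.

\begin{lemma}\label{lem-entropy}
The function $\io u\log(1+u)$ is bounded on $(0,\Tm)$, and $F$ and $\io u^2\log(1+u)$ belong to $\cL$.
\end{lemma}
\begin{proof}
The function $(as-bs^2)\log s+\frac b2s^2\log(1+s)$ is bounded above for $s>0$. Testing the first equation
with $\log u$ therefore gives
\[
\ddt\io(u\log u-u+1)+F+\frac b2\io u^2\log(1+u)\le-\io\chi(v)\nabla u\cdot\nabla v+c_1.
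\]
We add one half of \eqref{signal} with $w=\rho$, and write
\[
Y=\io(u\log u-u+1)+\frac12\io\rho(v)|\nabla v|^2,\qquad
Q=\io\bigl(\rho(v)+v|\rho'(v)|\bigr)|\nabla v|^2.
\]
By \eqref{rho1}, $|\nabla\log\rho(v)|\le\frac{2K_4}b|\nabla z|$. By Young's inequality and \eqref{rho2},
\[
\io(\rho(v)-\chi(v))\nabla u\cdot\nabla v+\frac12\io u\rho'(v)|\nabla v|^2\le\frac12F+\frac{K_4}2D.
\]
Consequently,
\begin{equation}\label{entropy}
Y'+\frac12F+\frac b2\io u^2\log(1+u)\le c_2\|\nabla z\|_4^4\,Y+\frac{K_4}2D+Q+c_1.
\end{equation}
From \eqref{rho1} and \eqref{rho3} we have
\[
(\rho(s)+s|\rho'(s)|)^2\le(1+K_4se^{\frac{bs}2})^2\exp\{2K_4e^{\frac{bs}2}\}\le c_3\exp\{\alpha e^{bs}\}.
\]
Thus $Q\le\io|\nabla v|^4+c_3K_5$ by \eqref{moment}, and $Q\in\cL$. Since $0\le Y\le\io(u^2+1)+Q$, also
$Y\in\cL$. In view of Lemma \ref{lem-energy}, we may apply Lemma \ref{lem-gron} to \eqref{entropy}. This
proves all the claims, because $s\log(1+s)\le2(s\log s-s+1)+c_4$ for $s>0$.
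\end{proof}

\section{Estimates with a logarithmic weight}\label{sec-log}
In view of \eqref{kernel}, the following lemma bounds the amount of signal at $(x_0,t_0)$ that was
produced shortly before $t_0$. The essential point is that the bound does not depend on $\Lambda$.

\begin{lemma}\label{lem-key}
There is $K_6$ with the following property. If $x_0\in\overline\Omega$, $t_0\in(\tau,\Tm)$ and $\Lambda\ge1$
are such that $\chi(v)^2\le\Lambda$ in $\Omega\times(0,t_0)$, then
\[
\int_{t_0-\tau/\Lambda}^{t_0}\io\frac{u(x,t)}{|x-x_0|^2+t_0-t}\,dx\,dt\le K_6.
\]
\end{lemma}
\begin{proof}
Let $R=1+(\operatorname{diam}\Omega)^2$. For $x\in\overline\Omega$ and $t_0-\tau/\Lambda\le t<t_0$, define
\[
\varphi(x,t)=\log\frac{R}{|x-x_0|^2+\Lambda(t_0-t)}.
\]
This function is smooth, and it is nonnegative because $\Lambda(t_0-t)\le1$. Direct computation gives
\begin{equation}\label{phi}
\varphi_t=\frac{\Lambda}{|x-x_0|^2+\Lambda(t_0-t)}\ge\frac1{|x-x_0|^2+t_0-t},\qquad
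|\nabla\varphi|^2\le\frac4\Lambda\varphi_t.
\end{equation}
The field $J=\nabla u+u\chi(v)\nabla v$ satisfies $J\cdot\nu=0$ on $\partial\Omega$. So, with no boundary
condition on $\varphi$, the first equation yields
\[
\ddt\io u\varphi=\io u\varphi_t-\io J\cdot\nabla\varphi+\io(au-bu^2)\varphi.
\]
The assumption on $\Lambda$ gives $\io|J|^2/u\le2F+2\Lambda\io u|\nabla v|^2\le2\Lambda(F+D)$. By Young's
inequality and \eqref{phi},
\[
\io J\cdot\nabla\varphi\le\frac2\Lambda\io\frac{|J|^2}u+\frac\Lambda8\io u|\nabla\varphi|^2
\le4(F+D)+\frac12\io u\varphi_t.
\]
Since $au\varphi\ge0$, we arrive at
\begin{equation}\label{test}
\frac12\io u\varphi_t\le\ddt\io u\varphi+4(F+D)+b\io u^2\varphi.
\end{equation}

It remains to estimate $\io u\varphi$ and $\io u^2\varphi$. For $s,\sigma\ge0$ we have
$s\sigma\le s\log(1+s)+e^\sigma$, as one sees by putting $\xi=\sigma-\log(1+s)$ in $s\xi\le(1+s)e^\xi$. Also,
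\[
\io e^{\frac\varphi2}\le\sqrt R\io\frac{dx}{|x-x_0|}\le2\pi R.
\]
Taking $\sigma=\varphi/2$, first with $s=u$ and then with $s=u^2$, we obtain
\[
0\le\io u\varphi\le2\io u\log(1+u)+4\pi R,\qquad
\io u^2\varphi\le4\io u^2\log(1+u)+4\pi R.
\]
Now integrate \eqref{test} over $(t_0-\tau/\Lambda,t_1)$ with $t_1<t_0$. This interval has length at most
$\tau$. By Lemmas \ref{lem-energy} and \ref{lem-entropy}, the integral of the right-hand side is bounded above
independently of $x_0$, $t_0$, $t_1$ and $\Lambda$. We let $t_1\nearrow t_0$ and use the lower bound for
$\varphi_t$ in \eqref{phi}.
\end{proof}

The older part of the signal is controlled by \eqref{moment}.

\begin{lemma}\label{lem-v}
The function $v$ is bounded on $\overline\Omega\times[0,\Tm)$.
\end{lemma}
\begin{proof}
Fix $T\in(\tau,\Tm)$, and let $M=v(x_0,t_0)$ be the maximum of $v$ over $\overline\Omega\times[0,T]$. We have
to bound $M$ independently of $T$, so we may assume $t_0>\tau$. Put
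\[
\Lambda=\exp\{2K_4e^{\frac{bM}2}\},\qquad\delta=\frac\tau\Lambda.
\]
By \eqref{rho3}, $\chi(v)^2\le\Lambda$ up to time $T$. Duhamel's formula, \eqref{kernel} and
Lemma \ref{lem-key} give
\begin{align*}
M&=e^{-\delta}\io G(x_0,x,\delta)\,v(x,t_0-\delta)\,dx
+\int_{t_0-\delta}^{t_0}e^{-(t_0-t)}\io G(x_0,x,t_0-t)\,u(x,t)\,dx\,dt\\
&\le\io G(x_0,x,\delta)\,v(x,t_0-\delta)\,dx+c_1,
\end{align*}
where $c_1=K_1K_6$. The function $\Theta(s)=\exp\{\alpha e^{bs}\}$ is increasing and convex on $\mathbb R$,
and $G(x_0,x,\delta)\,dx$ is a probability measure with density at most $K_1/\delta$. Jensen's inequality and
\eqref{moment} therefore imply
\[
\Theta(M-c_1)\le\io G(x_0,x,\delta)\,\Theta\bigl(v(x,t_0-\delta)\bigr)\,dx\le\frac{K_1K_5}{\tau}\Lambda.
\]
Taking logarithms, we find
\[
\alpha e^{-bc_1}e^{bM}\le\log\frac{K_1K_5}\tau+2K_4e^{\frac{bM}2}.
\]
This quadratic inequality for $e^{bM/2}$ has coefficients independent of $T$, and so it bounds $M$.
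\end{proof}

\section{Proof of the main theorem}\label{sec-end}
With the signal bounded, the usual argument for bounded sensitivities applies.

\begin{lemma}\label{lem-L3}
The norm $\|u(t)\|_3$ is bounded on $(0,\Tm)$.
\end{lemma}
\begin{proof}
Let $k\in\{2,3\}$ and $\psi=u^{k/2}$. Testing the first equation with $ku^{k-1}$ gives
\[
\ddt\io u^k+\frac{4(k-1)}k\io|\nabla\psi|^2+kb\io u^{k+1}
=-2(k-1)\io\chi(v)\psi\nabla\psi\cdot\nabla v+ka\io u^k.
\]
By Lemma \ref{lem-v}, $\chi(v)$ is bounded. Hence, by \eqref{GN} and Young's inequality, the first term on the
right is at most
\[
c_1\|\nabla\psi\|_2\|\psi\|_4\|\nabla v\|_4
\le c_2\|\psi\|_{H^1(\Omega)}^{\frac32}\|\psi\|_2^{\frac12}\|\nabla v\|_4
\le\|\psi\|_{H^1(\Omega)}^2+c_3\|\nabla v\|_4^4\|\psi\|_2^2.
\]
Since $4(k-1)/k\ge2$, it follows that
\[
\ddt\io u^k+kb\io u^{k+1}\le c_4\bigl(1+\|\nabla v\|_4^4\bigr)\io u^k.
\]
For $k=2$, Lemmas \ref{lem-basic} and \ref{lem-gron} give $\io u^3\in\cL$. We can then apply
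Lemma \ref{lem-gron} with $k=3$, and conclude that $\io u^3$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem-v}, Lemma \ref{lem-L3} and \eqref{gradv}, the norm $\|v(t)\|_{W^{1,\infty}(\Omega)}$ is
bounded on $(0,\Tm)$, and hence $\|u\chi(v)\nabla v\|_3\le c_1$ there. We write
\[
u(t)=e^{t(\Delta-1)}u_0+\int_0^te^{(t-s)(\Delta-1)}
\bigl[\nabla\cdot(u\chi(v)\nabla v)+(a+1)u-bu^2\bigr](s)\,ds.
\]
Using \eqref{semigroup}, the positivity of the semigroup and $(a+1)u-bu^2\le\frac{(a+1)^2}{4b}$, we obtain
\[
0\le u(x,t)\le\|u_0\|_\infty+K_1c_1\int_0^\infty(1+s^{-\frac56})e^{-s}\,ds+\frac{(a+1)^2}{4b}
\]
for all $x\in\Omega$ and $t<\Tm$. Lemma \ref{lem-local} now forces $\Tm=\infty$, and the two bounds just
obtained are those asserted in the theorem.
\end{proof}

\end{document}
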